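\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert#1\Vert}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}

\title{Return to equilibrium for Kramers-Fokker-Planck type operators: a proof by one energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract}: We give a short proof of the theorem of H\'erau, Hitrik and Sj\"ostrand on the return to equilibrium for semiclassical supersymmetric operators of Kramers-Fokker-Planck type with a double well. It covers their whole class of operators, and it uses neither microlocal analysis nor resolvent estimates for the generator. We turn their dynamical hypotheses into a positive matrix $G(x)$, for which a weighted $H^1$ energy decreases along the evolution. At a large fixed time the semigroup is then close in norm to an orthogonal projection of finite rank, and the theorem follows from a Neumann series.

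\tableofcontents

\section{Introduction and statement of the main result}

The aim of this paper is to give an elementary proof of the main theorem of H\'erau, Hitrik and Sj\"ostrand in \cite{HHS2}. That theorem describes, for small $h>0$ and all $t\ge0$, the semigroup $e^{-tP/h}$ associated with the Kramers-Fokker-Planck operator
\begin{equation}\label{kfp}
P=y\cdot h\partial_x-V'(x)\cdot h\partial_y+\frac\gamma2(-h\partial_y+y)\cdot(h\partial_y+y),\quad x,y\in\R^d,\quad\gamma>0,
\end{equation}
and more generally with a class of supersymmetric operators, recalled in section 2.

Let $V$ be a smooth real Morse function such that
\begin{equation}\label{V}
\partial^\alpha V=\cO(1)\ \text{ for }|\alpha|\ge2,\qquad |V'(x)|\ge1/C\ \text{ for }|x|\ge C.
\end{equation}
The case of a single well was treated by H\'erau, Sj\"ostrand and Stolk \cite{HSS}. When the critical points of $V$ are two local minima $x_{\pm1}$ and a point $x_0$ of index one, it was shown in \cite{HHS1} that the spectrum of $P$ in a disc $D(0,h/C)$ consists of $\mu_0=0$ and
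\begin{equation}\label{EK}
\mu_1=h\sum_{j=\pm1}a_j(h)e^{-2(V(x_0)-V(x_j))/h},\qquad a_j(h)\sim a_{j,0}+ha_{j,1}+\dots,\quad a_{j,0}>0.
\end{equation}
The theorem of \cite{HHS2} adds that the two spectral projections stay bounded as $h\to0$, and that the rest of the semigroup decays at a rate independent of $h$. For the operator \eqref{kfp}, we shall prove it in the following form.

\begin{theo}\label{main}
Let $V$ satisfy \eqref{V} and have exactly three critical points, two local minima and one point of index $1$. There is $\omega>0$ such that, for $h$ small enough, the spectrum of $P$ in $\{\Re z<\omega h\}$ consists of two simple eigenvalues, $\mu_0=0$ and $0<\mu_1=\cO(e^{-1/(Ch)})$. Their spectral projections satisfy $\norm{\Pi_0}=1$, $\norm{\Pi_1}\le3/2$, and
\begin{equation}\label{return}
\norm{e^{-tP/h}-\Pi_0-e^{-t\mu_1/h}\Pi_1}_{\mathcal L(L^2,L^2)}\le3e^{-\omega t},\qquad t\ge0.
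\end{equation}
\end{theo}

The general version, \cite[Theorem 3.2]{HHS2}, is Theorem \ref{general} below. Our $\mu_1$ is necessarily the eigenvalue in \eqref{EK}. That expansion is quoted in \cite{HHS2} from \cite{HHS1}, and we neither use it nor reprove it. No result of these two papers enters our arguments.

\medskip
The proof in \cite{HHS2} conjugates $P$ by a Fourier integral operator with complex phase, compares spectral projections by means of Grushin problems, and bounds $\Pi_0,\Pi_1$ using the tunneling matrix of \cite{HHS1}. Helffer and Sj\"ostrand \cite{HeSj10} pointed out that a quantitative Gearhart-Pr\"uss theorem shortens the passage from the resolvent to the semigroup. Bony, Le Peutrec and Michel \cite[Corollary 1.5]{BLM} obtained expansions of the semigroup for more general operators with several wells. Both routes still need the microlocal resolvent estimates of \cite{HHS1}. For operators with a kinetic structure, resolvent estimates can instead be derived from $L^2$ hypocoercivity, as in Dolbeault, Mouhot and Schmeiser \cite{DMS}. This was done by Robbe \cite{Ro} and Normand \cite{No} for linear Boltzmann equations, and by Delande \cite{De} for a class containing \eqref{kfp}. The general operators of \cite{HHS2} need not have such a structure.

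We work directly with the evolution equation. Let $a$ be the Witten gradient, rescaled as in \eqref{ab} below. The main step is the inequality
\[
\frac d{dt}\Big(K\norm u^2+(Gau|au)\Big)\le-\frac1C\norm{au}^2,\qquad u=e^{-tP/h}u_0,
\]
where $K$ and the matrix $G(x)$ do not depend on $h$. Energies of this type are those of the $H^1$ theory of hypocoercivity, see H\'erau \cite{He}, Villani \cite{Vi}, Arnold and Erb \cite{AE}, and, at low temperature, Monmarch\'e \cite{Mo}. The idea of averaging along the Hamilton flow comes from the weights of \cite{HHS1}. To return from $H^1$ to $L^2$ we use a lemma of Krein and Lax \cite{La}. An argument of the same kind was used for hypocoercivity by Deligiannidis, Paulin, Bouchard-C\^ot\'e and Doucet \cite{DPBD}, following \cite{HSV}. What appears to be new is the choice \eqref{defG} of $G$. It treats the critical points and the rest of space at once, under the general dynamical hypotheses, and it leads to the theorem without any spectral information on $P$ beforehand.

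\medskip
Section 2 introduces the class of operators and proves the energy estimate. In section 3 we compare the semigroup with an orthogonal projection and deduce the general theorem. In section 4 we check the hypotheses for \eqref{kfp} and comment on the other models of \cite{HHS2}.

\section{A hypocoercive estimate for the Witten gradient}

Let $A=B+J$ be a constant real $n\times n$ matrix, with ${}^tB=B\ge0$ and ${}^tJ=-J$. Let $\phi\in C^\infty(\R^n;\R)$ be a Morse function with
\begin{equation}\label{phi}
\partial^\alpha\phi=\cO(1)\ \text{ for }|\alpha|\ge2,\qquad|\phi'(x)|\ge1/C\ \text{ for }|x|\ge C,
\end{equation}
and let $x_1,\dots,x_N$ be its critical points. Put
\[
c=2J\phi',\qquad p_0=B\phi'\cdot\phi',\qquad p_1=c(x)\cdot\xi,\qquad p_2=B\xi\cdot\xi .
\]
The supersymmetric operator $-\Delta_A^{(0)}$ of \cite[Section 3]{HHS2} is
\begin{equation}\label{P}
P=-h^2\nabla\cdot B\nabla+h\,c\cdot\nabla+p_0-h\tr(B\phi'').
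\end{equation}
We write $\norm\cdot$ and $(\cdot|\cdot)$ for the norm and scalar product of $L^2$, for scalar or vector valued functions. Constants $C>0$ may change from line to line, and do not depend on $h$ unless we say so.

\subsection{The dynamical assumptions}

The Hamilton flow of $p_1$ is given by
\[
\dot x=c(x),\qquad\dot\xi=-M(x)\xi,\qquad M_{jk}=\partial_jc_k .
\]
It is linear in $\xi$, so we can write $\exp(tH_{p_1})(x,\xi)=(x(t),F_t(x)\xi)$. Since $c'$ and $c''$ are bounded, Gronwall's lemma gives
\begin{equation}\label{flow}
|\partial_xx(t)|+|F_t|+|F_t^{-1}|+|\partial_xF_t|\le C_0e^{C_0|t|}.
\end{equation}

Let $\widetilde p=p_0+\langle\xi\rangle^{-2}p_2$. Among the standing assumptions of \cite[Section 3]{HHS2} are the following two, for some $T_0>0$. First,
\begin{equation}\label{D1}
\int_{-T_0/2}^{T_0/2}\widetilde p\circ\exp(tH_{p_1})(x,\xi)\,dt\ge\frac{|x-x_j|^2+|\xi|^2}C\quad\text{near each }(x_j,0).
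\end{equation}
Second, for every neighborhood $\Omega$ of $\{x_1,\dots,x_N\}$ there is $C>0$ such that
\begin{equation}\label{D2}
\operatorname{meas}\{t\in[-T_0/2,T_0/2];\ p_0(x(t))\ge1/C\}\ge1/C\quad\text{for all }x\notin\Omega .
\end{equation}
(The constant is understood to be uniform in $x$, as in \cite[Section 1.2]{BLM}, where the hypotheses of \cite{HHS1} are restated.) We need only one consequence of these assumptions. Set
\[
\theta=\frac{p_0}{1+p_0},\qquad r(x,\xi)=B\xi\cdot\xi+\theta(x)|\xi|^2 .
\]
Both $\theta$ and $\theta'$ are bounded, because $p_0'=2\phi''B\phi'=\cO(p_0^{1/2})$.

\begin{lemma}\label{dyn}
The assumptions \eqref{D1} and \eqref{D2} imply that
\begin{equation}\label{H}
\overline r(x,\xi):=\int_{-T_0/2}^{T_0/2}r\circ\exp(tH_{p_1})(x,\xi)\,dt\ge\frac{|\xi|^2}C,\qquad(x,\xi)\in\R^{2n}.
\end{equation}
\end{lemma}

\begin{proof}
The function $\overline r$ is a quadratic form in $\xi$, continuous in $x$. A trajectory starting over $x_j$ stays over $x_j$, and there $\widetilde p\le p_2=r$. So $\overline r(x_j,\cdot)$ is positive definite by \eqref{D1}, and \eqref{H} holds for $x$ in a neighborhood $\Omega$ of the critical points. For $x\notin\Omega$, use $r\ge\theta|\xi|^2$ together with \eqref{flow} and \eqref{D2}.
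\end{proof}

From now on we assume only \eqref{phi} and \eqref{H}.

\begin{lemma}\label{metric}
There are $\lambda>0$ and a real symmetric $C^1$ matrix $G(x)$, independent of $h$, such that $1/C\le G\le C$, $|\partial_xG|\le C$, and
\begin{equation}\label{lyap}
c\cdot\nabla G-GM-{}^tMG=B+\theta-\lambda G .
\end{equation}
\end{lemma}

\begin{proof}
Take $\lambda>3C_0$ and define
\begin{equation}\label{defG}
g(x,\xi)=G(x)\xi\cdot\xi=\int_0^\infty e^{-\lambda t}\,r\circ\exp(-tH_{p_1})(x,\xi)\,dt .
\end{equation}
The upper bounds follow from \eqref{flow}. The lower bound follows from \eqref{flow} and \eqref{H}, since $g\ge e^{-\lambda T_0}\,\overline r\circ\exp(-T_0H_{p_1}/2)$. Differentiating along the flow gives $H_{p_1}g=r-\lambda g$, which is \eqref{lyap}.
\end{proof}

\subsection{The energy estimate}

Put $L=P/h$, $\nu=c\cdot\nabla$, $q=h^{-1}p_0-\tr(B\phi'')$, and
\begin{equation}\label{ab}
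a=h^{1/2}\nabla+h^{-1/2}\phi'=h^{1/2}e^{-\phi/h}\circ\nabla\circ e^{\phi/h},\qquad b=B^{1/2}a .
\end{equation}
Since $J$ is antisymmetric, $\operatorname{div}c=0$ and $\nu\phi=0$. Hence, on the Schwartz space $\cS$,
\begin{equation}\label{L}
L=b^*b+\nu,\qquad L^*=b^*b-\nu,\qquad b^*b=-h\nabla\cdot B\nabla+q .
\end{equation}
Passing from $L$ to $L^*$ changes $J$ into $-J$ and preserves \eqref{H}. So everything we prove for $L$ also holds for $L^*$. The relations $[a_j,a_k]=0$, $[a_j,a_k^*]=2\partial_j\partial_k\phi$ and $[a_j,\nu]=\sum_kM_{jk}a_k$ give
\begin{equation}\label{comm}
aL=(L+M+2\phi''B)\,a ,
\end{equation}
where $L$ acts componentwise on the right. The following standard fact allows us to compute in $\cS$.

\begin{lemma}\label{schwartz}
The closures of $L$ and $L^*$ from $\cS$ are m-accretive and adjoint to each other. If $u\in\cS$, then $e^{-tL}u\in C^1([0,\infty);\cS)$.
\end{lemma}

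\begin{proof}
Here $h$ is fixed. Let $W$ be a Brownian motion, and use the Feynman-Kac formula
\[
\mathcal T_tu(x)=\mathbb E\Big[e^{-\int_0^tq(X_s)\,ds}\,u(X_t)\Big],\qquad X_t=x-\int_0^tc(X_s)\,ds+(2hB)^{1/2}W_t .
\]
On an interval $[0,T]$, Gronwall's lemma gives $|\partial_x^\alpha X_t|\le C_\alpha$ for $|\alpha|\ge1$, and $Z^{-1}\le\langle X_t\rangle/\langle x\rangle\le Z$, where $Z=C(1+\sup_{[0,T]}|W|)$ has moments of all orders. Moreover $q$ is bounded below and has derivatives of polynomial growth. Differentiating under the expectation, we see that $\mathcal T_tu$ stays bounded in $\cS$. The Markov property shows that $\mathcal T_t$ is a semigroup, and It\^o's formula gives $\mathcal T_tu=u-\int_0^t\mathcal T_sLu\,ds$. So $\mathcal T_tu$ is $C^1$ with values in $\cS$, and it is annihilated by $\partial_t+L$.

As $\Re(Lu|u)=\norm{bu}^2\ge0$, $\mathcal T_t$ extends to a contraction semigroup on $L^2$. The space $\cS$ is dense and invariant, hence a core for its generator. The same applies to $L^*$, and the two semigroups are adjoint because $(e^{-(t-s)L}u|e^{-sL^*}v)$ is independent of $s$ for $u,v\in\cS$.
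\end{proof}

In particular the closure of $P$ is also its maximal realization, so this is the operator considered in \cite{HHS2}. We come to the main estimate.

\begin{prop}\label{energy}
There is $K\ge1$ such that $\cE(u)=K\norm u^2+(Gau|au)$ satisfies, for $h$ small enough and $u(t)=e^{-tL}u_0$, $u_0\in\cS$,
\begin{equation}\label{decay}
\frac d{dt}\cE(u(t))\le-\frac1C\norm{au(t)}^2 .
\end{equation}
\end{prop}

\begin{proof}
Let $w=au$. By \eqref{L} and \eqref{comm},
\begin{equation}\label{three}
\frac d{dt}(Gw|w)=-2\Re((\nu+M)w|Gw)-2\Re\sum_k(b_kw|b_kGw)-4\Re(\phi''Bw|Gw).
\end{equation}
Write $\norm{bw}^2=\sum_k\norm{b_kw}^2$. Integrating by parts and using \eqref{lyap}, we find that the first term on the right equals
\[
\norm{B^{1/2}w}^2+(\theta w|w)-\lambda(Gw|w).
\]
Since $[b_k,G]=\cO(h^{1/2})$ and $G\ge1/C$, the second term is at most $-\norm{bw}^2/C+Ch\norm w^2$. The third is at most $C\norm{B^{1/2}w}\,\norm w$. Finally, the last identity in \eqref{L} gives
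\[
(\theta w|w)\le(p_0w|w)\le h\norm{bw}^2+Ch\norm w^2 .
\]
For small $h$, the terms carrying a factor $h$ are absorbed by $-\norm{bw}^2/C-\lambda(Gw|w)$. By Young's inequality we are left with
\[
\frac d{dt}(Gw|w)\le-\frac1C\norm w^2+C\norm{B^{1/2}w}^2 .
\]
It remains to add $K$ times the identity $\frac d{dt}\norm u^2=-2\norm{B^{1/2}w}^2$, with $K$ large.
\end{proof}

Notice that $\cE(u)$ is equivalent, uniformly in $h$, to
\[
\norm u_1^2:=\norm u^2+\norm{au}^2 .
\]

\section{Quasimodes and return to equilibrium}

Let $x_1,\dots,x_{n_0}$ be the local minima of $\phi$. Choose real cutoffs $\chi_j\in C_0^\infty$, equal to $1$ near $x_j$, with small disjoint supports on which $\phi-\phi(x_j)\ge|x-x_j|^2/C$. Put
\[
f_j=\frac{\chi_je^{-\phi/h}}{\norm{\chi_je^{-\phi/h}}},\qquad Q=\sum_{j=1}^{n_0}(\cdot|f_j)f_j .
\]
Then $Q$ is an orthogonal projection of rank $n_0$. Since $a$, $L$ and $L^*$ annihilate $e^{-\phi/h}$, the functions $af_j$, $Lf_j$, $L^*f_j$ are supported in the support of $\nabla\chi_j$. Therefore
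\begin{equation}\label{quasi}
\norm{aQu}+\norm{LQu}_1+\norm{L^*Qu}_1\le\eps\norm u,\qquad\eps=e^{-1/(Ch)} .
\end{equation}
The next lemma is the classical spectral gap of the selfadjoint Witten Laplacian $a^*a$, see \cite{Si,HeSj85}. We include a proof.

\begin{lemma}\label{witten}
For $h$ small enough and $u\in\cS$, we have $\norm u^2\le C(\norm{au}^2+\norm{Qu}^2)$.
\end{lemma}

\begin{proof}
Otherwise there are a sequence $h\to0$ and functions $u=u_h$ with $\norm u=1$, $\norm{au}\to0$ and $\norm{Qu}\to0$. We have
\[
h\norm{\nabla u}^2+h^{-1}\norm{\phi'u}^2=\norm{au}^2+((\Delta\phi)u|u)=\cO(1),
\]
and $|\phi'(x)|\ge C^{-1}\min(1,|x-x_1|,\dots,|x-x_N|)$. So the integral of $|u|^2$ outside the balls $B(x_j,Rh^{1/2})$ is $\cO(R^{-2}+h)$, and the functions $y\mapsto h^{n/4}u(x_j+h^{1/2}y)$ are bounded in $H^1(\R^n)$. Along a subsequence they converge, weakly in $L^2$ and strongly in $L^2_{\rm loc}$, to functions $v_1,\dots,v_N\in L^2$ which are not all zero.

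From $\norm{au}\to0$ we get $(\nabla+\phi''(x_j)y)v_j=0$, so $v_j$ is a multiple of $e^{-\phi''(x_j)y\cdot y/2}$. If $x_j$ is not a minimum, this function is not in $L^2$, and $v_j=0$. If $x_j$ is a minimum, the rescaled $f_j$ converges in $L^2$ to a nonzero multiple of the same Gaussian, and $(u|f_j)\to0$ again gives $v_j=0$. This is a contradiction.
\end{proof}

\begin{prop}\label{close}
For $h$ small enough and $t\ge0$,
\begin{equation}\label{closeeq}
\norm{e^{-tL}-Q}_{\mathcal L(L^2,L^2)}\le C(e^{-t/C}+t\eps).
\end{equation}
\end{prop}

\begin{proof}
We first prove the estimate for the norm $\norm\cdot_1$. Let $u\in\cS$ and $v(t)=e^{-tL}(1-Q)u$. We have $Qv(0)=0$, and $\norm{QLv}\le\eps\norm u$ by \eqref{quasi}, so $\norm{Qv(t)}\le t\eps\norm u$. Proposition \ref{energy} and Lemma \ref{witten} give
\[
\frac d{dt}\cE(v)\le-\frac1C\cE(v)+Ct^2\eps^2\norm u^2 ,
\]
and hence $\norm{v(t)}_1\le C(e^{-t/C}+t\eps)\norm u_1$. Since $\cE$ decreases along the evolution, we also have
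\[
\norm{e^{-tL}Qu-Qu}_1\le\int_0^t\norm{e^{-sL}LQu}_1\,ds\le Ct\eps\norm u .
\]
Thus $D=e^{-tL}-Q$ maps $\cS$ into itself, with $\norm{Du}_1\le\delta\norm u_1$, where $\delta$ has the form of the right hand side of \eqref{closeeq}. The same is true of $D^*=e^{-tL^*}-Q$.

We conclude by the argument of Krein and Lax. If $u\in\cS$ and $\norm u=1$, Jensen's inequality for the spectral measure of $D^*D$ gives
\[
\norm{Du}^{2k}=(D^*Du|u)^k\le((D^*D)^ku|u)\le\norm{(D^*D)^ku}_1\le\delta^{2k}\norm u_1 .
\]
Taking roots and letting $k\to\infty$, we obtain $\norm{Du}\le\delta$.
\end{proof}

\begin{prop}\label{split}
Assume \eqref{phi} and \eqref{H}. There is $\omega>0$ such that, for $h$ small enough, the spectrum of $P$ in $\{\Re z<\omega h\}$ consists of $n_0$ eigenvalues, counted with algebraic multiplicity, all $\cO(e^{-1/(Ch)})$. The associated spectral projection $\Pi$ satisfies
\begin{equation}\label{spliteq}
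\norm\Pi\le3/2,\qquad\norm{e^{-tP/h}(1-\Pi)}\le3e^{-\omega t},\quad t\ge0 .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{closeeq} we can fix $T>0$ such that $U=e^{-TL}$ satisfies $\norm{U-Q}\le1/6$ for all small $h$. If $|z|\ge1/2$ and $|z-1|\ge1/2$, then $\norm{(z-Q)^{-1}}\le2$, and a Neumann series gives $\norm{(z-U)^{-1}}\le3$. We define a projection, commuting with the semigroup, by
\[
\Pi=\frac1{2\pi i}\int_{|z-1|=1/2}(z-U)^{-1}\,dz .
\]
By the resolvent identity, $\norm{\Pi-Q}\le\frac12\cdot3\cdot\frac16\cdot2=\frac12$. So $\Pi$ has rank $n_0$ and norm at most $3/2$. Moreover,
\[
\norm{U^k(1-\Pi)}=\Big\Vert\frac1{2\pi i}\int_{|z|=1/2}z^k(z-U)^{-1}\,dz\Big\Vert\le\frac32\,2^{-k},\qquad k\ge0 .
\]
As $e^{-tL}$ is a contraction, \eqref{spliteq} follows with $\omega=(\log2)/T$. In particular the restriction of $L$ to $\Ran(1-\Pi)$ has no spectrum in $\{\Re z<\omega\}$.

The space $\Ran\Pi$ is finite dimensional and invariant under the semigroup, so it lies in the domain of $L$. From $L\Pi=\Pi LQ+L\Pi(\Pi-Q)$ we get $\norm{L\Pi}\le3\norm{LQ}\le3\eps$. This locates the remaining $n_0$ eigenvalues and identifies $\Pi$ with their spectral projection.
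\end{proof}

We now assume that
\begin{equation}\label{double}
\text{the critical points of $\phi$ are two local minima and one point of index $1$.}
\end{equation}
Let us recall why the Maxwellian $m=e^{-\phi/h}$ then belongs to $\cS$. By \eqref{phi}, $\phi$ satisfies the Palais-Smale condition. Morse theory \cite{Pa} therefore shows that, for $R$ large, $\R^n$ is obtained up to homotopy from $\{\phi\le-R\}$ by attaching two $0$-cells and one $1$-cell. Since $\R^n$ is connected, $\{\phi\le-R\}$ must be empty. Following the flow of $-\phi'/|\phi'|$ from $x$ until it enters the ball $B(0,C)$, we get $\phi(x)\ge-R+(|x|-C)/C$, and so $m\in\cS$.

\begin{theo}\label{general}
Let $P$ be given by \eqref{P}, where $\phi$ satisfies \eqref{phi} and \eqref{double}. Assume \eqref{D1} and \eqref{D2}, or merely \eqref{H}. Then all the conclusions of Theorem {\rm\ref{main}} hold for $P$.
\end{theo}

\begin{proof}
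We apply Proposition \ref{split} with $n_0=2$. Let $\Pi_0$ be the orthogonal projection onto $\mathbb Cm$. As noted also in \cite{BLM}, this is the right projection because $Lm=L^*m=0$. Indeed, these relations give $e^{-tL}\Pi_0=\Pi_0e^{-tL}=\Pi_0$, and hence $\Pi\Pi_0=\Pi_0\Pi=\Pi_0$. Therefore
\[
\Pi_1:=\Pi-\Pi_0=\Pi(1-\Pi_0)
\]
is a projection of rank one and norm at most $3/2$, which commutes with the semigroup. Thus $P\Pi_1=\mu_1\Pi_1$, where $\mu_1$ is the second small eigenvalue, and \eqref{return} is the second estimate in \eqref{spliteq}.

Since $P$ is real and accretive, $\mu_1$ is real and nonnegative. Suppose that $\mu_1=0$, and let $u\in\cS$. Then $e^{-tL}u\to\Pi u$ in $L^2$ as $t\to\infty$, while $\int_0^\infty\norm{ae^{-tL}u}^2\,dt<\infty$ by \eqref{decay}. So $a\Pi u=0$ in the sense of distributions, that is, $\Pi u\in\mathbb Cm$. This is impossible for all $u\in\cS$, as $\Pi$ has rank two. Hence $\mu_1>0$, both eigenvalues are simple, and $\Pi_0$, $\Pi_1$ are their spectral projections.
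\end{proof}

\section{The Kramers-Fokker-Planck operator and other models}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
The operator \eqref{kfp} is of the form \eqref{P}, with $n=2d$ and
\[
\phi(x,y)=V(x)+\frac{y^2}2,\qquad A=\frac12\begin{pmatrix}0&I\\-I&\gamma I\end{pmatrix}.
\]
The assumptions on $V$ give \eqref{phi} and \eqref{double}, so we only have to check \eqref{H}. Here $p_1=y\cdot\xi-V'(x)\cdot\eta$ and $r\ge\gamma|\eta|^2/2$. Along the flow we have $\dot\eta=-\xi$ and $\dot\xi=V''(x)\eta$. Consequently $\eta(t)=\eta-t\xi+\cO(t^2)|(\xi,\eta)|$ for $|t|\le1$, uniformly in $(x,y)$, and for $0<\tau\le1$,
\[
\int_{-\tau}^\tau|\eta(t)|^2\,dt\ge\Big(\frac{\tau^3}3-C\tau^5\Big)|(\xi,\eta)|^2 .
\]
This gives \eqref{H} with $T_0=2\tau$ small, and Theorem \ref{general} applies.
\end{proof}

\begin{remark}
Proposition \ref{split} allows any number of critical points and does not require $\phi$ to be bounded below. For a well and the sea, as in \cite[Section 4]{HHS2}, we have $n_0=1$, and it gives $e^{-tP/h}=e^{-t\mu_1/h}\Pi+\cO(e^{-\omega t})$ with $\norm\Pi\le3/2$.
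\end{remark}

\begin{remark}
For the chain of oscillators at equal temperatures in \cite[Section 6]{HHS2}, we have $p_1=y\cdot\xi-(V'(x)-z)\cdot\eta$ and $p_2=\gamma|\zeta|^2/2$, with $V''$ bounded. Along the flow,
\[
\zeta(t)=\zeta-t\eta+\frac{t^2}2\xi+\cO(|t|^3)|(\xi,\eta,\zeta)| .
\]
Hence $\int_{-\tau}^\tau|\zeta(t)|^2\,dt\ge(\tau^5/C-C\tau^7)|(\xi,\eta,\zeta)|^2$, and \eqref{H} holds for this model as well.
\end{remark}

\end{document}
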